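\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{T}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dd}{\xrightarrow[n]{(d)}}

\title{A short proof of the convergence of\\ globally centered discrete snakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Marckert's theorem that globally centered discrete snakes on size-conditioned Galton--Watson trees converge to the Brownian snake. One decomposition of the tree along marked branches is used twice. It shows that the displacements leading to randomly sampled nodes are asymptotically i.i.d., and it gives the moment bound for a dyadic chaining over generations. The argument needs only a finite offspring variance, in place of a bounded support. The limit theorem for the lineages of the nodes comes out as a special case.
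\end{abstract}

\section{Introduction}

\subsection{The model and the main theorem}

A planar tree $T$ is viewed as a set of words on $\{1,2,\dots\}$. Its root is $\varnothing$, and the children of $u$ are $u1,\dots,uc_u$. We write $|u|$ for the depth of $u$, $T_u$ for the subtree rooted at $u$, $|T|$ for the number of nodes and $\hgt(T)$ for the largest depth. A node counts among its own ancestors, and $u\wedge v$ is the deepest common ancestor of $u$ and $v$.

Let $\bt$ be a Galton--Watson tree whose offspring distribution $\mu$ satisfies
\[({\rm H}_1):\qquad \sum_k k\mu_k=1,\qquad \sigma^2:=\sum_k k(k-1)\mu_k\in(0,\infty).\]
Its nodes carry labels in $\R^D$, with $\ell(\varnothing)=0$. Given $\bt$, the displacement vectors $(\ell(uj)-\ell(u))_{1\le j\le c_u}$ of the different nodes $u$ are independent, with laws $\nu_{c_u}$. Here $\nu_k$ is a fixed law on $(\R^D)^k$, with marginals $\nu_{k,1},\dots,\nu_{k,k}$.

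We call the triple $(c_u,j,\ell(uj)-\ell(u))$ the \emph{step} of the edge from $u$ to $uj$. Since $\mu$ has mean $1$,
\[\Q(k,j,dy):=\mu_k\,\nu_{k,j}(dy),\qquad 1\le j\le k,\]
is a probability distribution on steps. Let $Z=(\kappa,J,Y)$ have law $\Q$, and let $Z_l=(\kappa_l,J_l,Y_l)$, $l\geq1$, be i.i.d.\ copies of $Z$. Observe that $\E(\kappa-1)=\sigma^2$. We assume
\[({\rm H}_2):\qquad \E Y=0,\qquad \E|Y|^p<\infty\ \text{ for some }p>4,\]
and denote by $\Sigma$ the covariance matrix of $Y$. When $D=1$, $\E Y$ is the \emph{global mean} of \cite{M} and $\Sigma$ is its \emph{global variance} $\beta^2$. The individual laws $\nu_{k,j}$ need not be centered.

\subsubsection*{Encoding of the labeled tree}

Let $d=\gcd\{k:\mu_k>0\}$. Throughout, $n$ is a large multiple of $d$ and $\P_n=\P(\,\cdot\mid |\bt|=n+1)$. Let $u(0),\dots,u(n)$ be the nodes in lexicographical order, and let $F(0),\dots,F(2n)$ be the successive positions of the depth-first walk around the tree. Set
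\[H_k=|u(k)|,\qquad R_k=\ell(u(k)),\qquad \widehat H_i=|F(i)|,\qquad \widehat R_i=\ell(F(i)).\]
After linear interpolation, define for $s\in[0,1]$
\[\bh_n(s)=\frac{H_{ns}}{n^{1/2}},\qquad \widehat\bh_n(s)=\frac{\widehat H_{2ns}}{n^{1/2}},\qquad \br_n(s)=\frac{R_{ns}}{n^{1/4}},\qquad \widehat\br_n(s)=\frac{\widehat R_{2ns}}{n^{1/4}}.\]
Let $\bh=2{\sf e}/\sigma$, where ${\sf e}$ is the normalized Brownian excursion, and let $\check\bh(s,t)$ be the minimum of $\bh$ between $s$ and $t$. Given $\bh$, let $\br$ be a continuous process with $D$ independent coordinates, each centered Gaussian with covariance function $\check\bh$. The pair $(\bh,\br)$ is the head of the Brownian snake.

\begin{theo}\label{main}
Assume $({\rm H}_1)$ and $({\rm H}_2)$. Under $\P_n$, for the topology of uniform convergence on $[0,1]$,
\[\big(\bh_n,\widehat\bh_n,\br_n,\widehat\br_n\big)\dd\big(\bh,\bh,\Sigma^{1/2}\br,\Sigma^{1/2}\br\big).\]
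\end{theo}

For $D=1$ and $\mu$ of bounded support, this is Theorem 1 of Marckert \cite{M}. Indeed, only finitely many $\nu_{k,j}$ then enter $\Q$, and the assumption made there on their $p$th moments gives $\E|Y|^p<\infty$.

\subsubsection*{Related works}

The first convergence theorems for discrete snakes are due to Chassaing \& Schaeffer \cite{CS} and Marckert \& Mokkadem \cite{MM}. Janson \& Marckert \cite{JM} found the optimal tail condition for i.i.d.\ displacements. Marckert \& Miermont \cite{MMi} and, recently, Duquesne \& Rebei \cite{DR} allow dependence between siblings, but require every displacement to be centered given the tree. We know of two proofs under global centering.

\smallskip\noindent$\bullet$ Marckert \cite{M} splits each label into a locally centered part, treated by \cite{MMi}, and a linear function of the lineage of the node. Most of his paper is devoted to the second part, that is, to Theorem \ref{lin} below. Its tightness is obtained from concentration bounds, H\"older estimates for $\bh_n$, and moment bounds in several ranges of times.

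\smallskip\noindent$\bullet$ Addario-Berry, Donderwinkel, Goldschmidt \& Mitchell \cite{ADGM} use a discrete line-breaking construction of the tree and a change of measure. For $d=1$, they prove convergence at random times when $\mu$ and $Y$ have finite variance. They prove uniform convergence when, in addition, $\mu$ has a third moment and the largest displacement from a node to its children exceeds $y$ with probability $o(y^{-4})$. They ask whether the third moment is needed. Theorem \ref{main} shows that it is not under $({\rm H}_2)$, but it does not reach their weaker tail condition.

\subsection{Application to the lineage of nodes}

Let $A_{u,k,j}$ be the number of edges between the root and $u$ that go from a node with $k$ children to its $j$th child. Fix a finite set $I$ of pairs $(k,j)$ with $1\le j\le k$. Let $\bG^{(n)}$ be the piecewise linear process on $[0,1]$ given by
\[\bG^{(n)}(l/n)=n^{-1/4}\big(A_{u(l),k,j}-\mu_k|u(l)|\big)_{(k,j)\in I},\qquad 0\le l\le n.\]

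\begin{theo}\label{lin}
Under $({\rm H}_1)$, $(\bG^{(n)},\bh_n)\dd(\bG,\bh)$ for the topology of uniform convergence. Given $\bh$, the process $\bG$ is centered Gaussian with
\[\operatorname{cov}\big(\bG_{k,j}(s),\bG_{k',j'}(t)\big)=\big(\mu_k\mathbf 1_{(k,j)=(k',j')}-\mu_k\mu_{k'}\big)\,\check\bh(s,t).\]
\end{theo}

\begin{proof}
Give the $j'$th child of a node with $k'$ children the deterministic displacement $(\mathbf 1_{(k',j')=(k,j)}-\mu_k)_{(k,j)\in I}$. Then $\br_n=\bG^{(n)}$. Since $\P((\kappa,J)=(k,j))=\mu_k$, the vector $Y$ is bounded and centered, with the covariance matrix in parentheses above. Theorem \ref{main} applies.
\end{proof}

For $\mu$ of bounded support, this is Theorem 2 of \cite{M}.

\subsection{Comments on the method}

1) The decomposition along branches is classical \cite{Ald,LPP}. Using it with the local limit theorem, to compare a lineage with i.i.d.\ variables, is the idea of \cite{M}. There the marked nodes have fixed ranks, so the rest of the tree splits into several forests with prescribed sizes. We mark nodes at random, as in \cite{Ald,ADGM}. This leaves a single forest, and the conditioning acts through one integer, its number of trees. Periodicity then causes no difficulty.

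2) For tightness we chain over generations rather than over the time $s$, keeping only nodes that have distant descendants. This is how Dawson, Iscoe \& Perkins \cite{DIP} and Holmes \& Perkins \cite{HP} obtain moduli of continuity for ancestral paths, in models not conditioned on their size. Lemma \ref{branch} makes their scheme available under $\P_n$. It concerns one branch at a time, so global centering is all that it needs.

3) No result on discrete snakes is used. The only limit theorem on trees that we take for granted is Aldous' convergence of $\bh_n$, on which \cite{M} also relies.

\section{Proofs}

After listing the classical facts we need, we describe the decomposition. We then find the law of the labels at sampled nodes, prove tightness, and conclude. The letter $C$ stands for constants depending only on $\mu$, $(\nu_k)$ and $p$. The symbols $o_P$ and $O_P$ refer to $\P_n$.

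\subsection{Prerequisites on trees and forests}

Let $\phi_m(N)$ be the probability that $N\geq0$ independent copies of $\bt$ have $m$ nodes in total. Let $W_m$ be the sum of $m$ independent variables distributed as $\xi-1$, where $\xi$ has law $\mu$. We use the following results.

\begin{itemize}
\item[(P1)] (Aldous \cite{Ald}; see \cite[Proposition 2]{BM} for this form, with any $d$.) $\bh_n\dd\bh$ in $C[0,1]$.
\item[(P2)] (Kolmogorov's estimate \cite{KNS}.) $\P(\hgt(\bt)\geq\rho-1)\le C/\rho$ for all $\rho\geq1$.
\item[(P3)] (Marcinkiewicz--Zygmund; see \cite[Theorem 2.10]{Pet}.) $\E|Y_1+\dots+Y_\rho|^p\le C\rho^{p/2}$.
\item[(P4)] (Otter's formula; see \cite{Pit}.) $m\,\phi_m(N)=N\,\P(W_m=-N)$ for $m\geq1$.
\item[(P5)] (Local limit theorem \cite[Chap.\ VII]{Pet2}.) As $m\to\infty$, uniformly in $x\in-m+d\mathbb Z$,
\[\sqrt m\,\P(W_m=x)=\frac d{\sigma\sqrt{2\pi}}\,e^{-x^2/(2\sigma^2m)}+o(1).\]
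\end{itemize}

By (P1), the event $\mathcal E_M=\{\hgt(\bt)\le M\sqrt n\}$ satisfies
\begin{equation}\label{height}
\lim_{M\to\infty}\liminf_n\P_n(\mathcal E_M)=1.
\end{equation}

\begin{lem}\label{forest}
$(i)$ $\phi_m(1)\le Cm^{-3/2}$ for $m\geq1$, and $\P(|\bt|=n+1)\geq n^{-3/2}/C$.\\
$(ii)$ If $m\to\infty$, $N\equiv m \pmod d$ and $N/\sqrt m\to x>0$, then $m\,\phi_m(N)$ tends to a positive limit that depends only on $x$ and $\mu$.\\
$(iii)$ $m\,\phi_m(N)\le C$ for all $m\geq 1$ and $N\geq0$.
\end{lem}

\begin{proof}
Points $(i)$ and $(ii)$ follow at once from (P4) and (P5). For $(iii)$, we may assume $m\geq2$. Split $W_m=W'+W''$ into independent sums of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ terms. When $W_m=-N$ we have $N\le|W'|+|W''|$, so
\[N\,\P(W_m=-N)\le\E|W'|\,\sup_x\P(W''=x)+\E|W''|\,\sup_x\P(W'=x).\]
Both expectations are at most $\sigma\sqrt m$, and both suprema are at most $C/\sqrt m$ by (P5).
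\end{proof}

\subsection{Decomposition along marked branches}\label{dec}

Let $S$ be a finite nonempty set of words that contains all ancestors of its elements. Fix integers $(c_w)_{w\in S}$ with $c_w\geq j$ whenever $wj\in S$. Under $\P$, the tree contains $S$ with these numbers of children with probability $\prod_{w\in S}\mu_{c_w}$. Given this event, $\bt\setminus S$ is a forest of
\begin{equation}\label{N}
N=1+\sum_{w\in S}(c_w-1)
\end{equation}
independent copies of $\bt$. This forest and the displacement vectors of the nodes of $S$ are mutually independent. In particular, a node of $S$ with exactly one child in $S$ contributes the weight $\mu_k\nu_{k,j}(dy)=\Q(k,j,dy)$, where $(k,j,y)$ is the step of the edge to that child.

We first apply this to one branch. Write $z(v)$ for the list of the steps from the root to $v$.

\begin{lem}\label{branch}
For $1\le h\le n/2$, $1\le\rho\le\sqrt n$ and every measurable $f\geq0$,
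\[\E_n\Big[\sum_{|v|=h}f(z(v))\,\mathbf 1_{\hgt(\bt_v)\geq\rho-1}\Big]\le C\,\frac{\sqrt n}{\rho}\;\E f(Z_1,\dots,Z_h).\]
\end{lem}

\begin{proof}
Take for $S$ the $h$ strict ancestors of $v$. Summing over $v$ and $(c_w)_{w\in S}$ amounts to summing over all lists $(k_l,j_l)_{l\le h}$ with $1\le j_l\le k_l$. The forest $\bt\setminus S$ consists of $\bt_v$ and $\sum_l(k_l-1)$ other trees, and it must have $m=n+1-h>n/2$ nodes. The left-hand side therefore equals
\[\frac{\E\big[f(Z_1,\dots,Z_h)\,\psi\big(\sum_{l\le h}(\kappa_l-1)\big)\big]}{\P(|\bt|=n+1)},\quad\text{where}\quad\psi(N)=\sum_{i=1}^m\P\big(|\bt|=i,\ \hgt(\bt)\geq\rho-1\big)\,\phi_{m-i}(N).\]
The terms of $\psi(N)$ with $i\le m/2$ add up to at most $C/(\rho m)$, by (P2) and Lemma \ref{forest}$(iii)$. Since $\sum_i\phi_{m-i}(N)\le1$, the others add up to at most $\max_{i>m/2}\phi_i(1)\le Cm^{-3/2}$. As $\rho\le\sqrt n$, we get $\psi\le C/(\rho n)$. It remains to divide by $\P(|\bt|=n+1)\geq n^{-3/2}/C$.
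\end{proof}

\begin{cor}\label{small}
The largest number of children in $\bt$ is $o_P(n^{1/2})$, and the largest norm of a displacement is $o_P(n^{1/4})$.
\end{cor}

\begin{proof}
Let $\Gamma$ be a set of steps. Apply Lemma \ref{branch} with $\rho=1$ to the indicator that the last step lies in $\Gamma$, and sum over $h\le M\sqrt n$. This gives
\[\P_n(\mathcal E_M\text{ holds and some edge has its step in }\Gamma)\le CMn\,\Q(\Gamma).\]
For $\Gamma=\{k>\varepsilon n^{1/2},\,j=1\}$, we have $n\Q(\Gamma)=n\P(\xi>\varepsilon n^{1/2})\to0$ because $\E\xi^2<\infty$. For $\Gamma=\{|y|>\varepsilon n^{1/4}\}$, we have $n\Q(\Gamma)\to0$ because $\E|Y|^4<\infty$. Now use \eqref{height}.
\end{proof}

\subsection{Finite-dimensional distributions at random times}

Fix $q\geq1$. Let $U_1<\dots<U_q$ be the order statistics of $q$ independent uniform variables on $[0,1]$, independent of the labeled tree. Put $V_a=u(\lfloor(n+1)U_a\rfloor)$, and let $S$ be the set of all ancestors of $V_1,\dots,V_q$.

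Call a node of $S$ \emph{plain} if it is none of the $V_a$ and has exactly one child in $S$, and \emph{special} otherwise. There are at most $2q$ special nodes. Let $w_1,\dots,w_L$ be the plain nodes in lexicographical order, and let $\zeta_l$ be the step of the edge from $w_l$ to its child in $S$. The \emph{frame} $\Phi$ is the following data:
\begin{itemize}
\item $S$ as an abstract rooted ordered tree (the words are forgotten), with the positions of $V_1,\dots,V_q$ in it;
\item for each special node, its number of children in $\bt$ and the ranks of those that lie in $S$.
\end{itemize}
The frame determines $L$, the depths $|V_a\wedge V_{a'}|$, the number $m=n+1-|S|$, and the total number $b$ of children that the special nodes have outside $S$.

\begin{pro}\label{iid}
The total variation distance $\Delta_n$ between $\Q^{\otimes L}$ and the conditional law of $(\zeta_1,\dots,\zeta_L)$ given $\Phi$ tends to $0$ in probability.
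\end{pro}

\begin{proof}
Fix a frame $\varphi$ of positive probability. Together with any list $(k_l,j_l)_{l\le L}$ such that $1\le j_l\le k_l$, it specifies exactly one choice of the words $V_1,\dots,V_q$ and of the numbers $(c_w)_{w\in S}$. Given a tree with $n+1$ nodes containing these words, the probability of sampling them depends only on $n$ and on which of them coincide. Hence, by Section \ref{dec}, with $z_l=(k_l,j_l,y_l)$,
\[\P_n\big(\Phi=\varphi,\ \zeta_1\in dz_1,\dots,\zeta_L\in dz_L\big)=c(n,\varphi)\;\phi_m\Big(b+\sum_{l\le L}(k_l-1)\Big)\prod_{l\le L}\Q(dz_l),\]
where $c(n,\varphi)$ does not depend on the $z_l$. On $\{\Phi=\varphi\}$ we thus have
\[\Delta_n=\frac12\,\E\left|\frac{m\,\phi_m(N)}{\E[m\,\phi_m(N)]}-1\right|,\qquad N=b+\sum_{l\le L}(\kappa_l-1).\]
Moreover $N\equiv m\pmod d$ almost surely. Indeed, $N-m=\sum_{w\in S}c_w-n$ by \eqref{N}, and $d$ divides each term.

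Consider any deterministic sequence of such frames with $L/\sqrt n\to x\in(0,\infty)$ and $b/\sqrt n\to0$. Then $m\sim n$, and $N/\sqrt m\to\sigma^2x$ in probability by the law of large numbers. By Lemma \ref{forest}$(ii)$ and $(iii)$, $m\,\phi_m(N)$ is bounded and converges in probability to a positive constant. So $\Delta_n\to0$ along this sequence.

Taking subsequences, we see that for any $M$ and any $\varepsilon_n\to0$, $\Delta_n\to0$ uniformly over the frames with
\[M^{-1}\le L/\sqrt n\le M\qquad\text{and}\qquad b\le\varepsilon_n\sqrt n.\]
These frames carry probability arbitrarily close to $1$ for suitable $M$ and $(\varepsilon_n)$. Indeed, $b=o_P(\sqrt n)$ by Corollary \ref{small}. Also $|V_1|-2q\le L\le q\,\hgt(\bt)$, and $|V_1|/\sqrt n$ converges in law to $\bh(U_1)>0$ by (P1).
\end{proof}

\begin{cor}\label{clt}
For all $\lambda_1,\dots,\lambda_q\in\R^D$,
\[\E_n\Big[\exp\Big({\rm i}\sum_a\frac{\lambda_a\cdot\ell(V_a)}{n^{1/4}}\Big)\,\Big|\,\Phi\Big]=\exp\Big(-\frac12\sum_{a,a'}(\lambda_a\cdot\Sigma\lambda_{a'})\frac{|V_a\wedge V_{a'}|}{n^{1/2}}\Big)+o_P(1).\]
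\end{cor}

\begin{proof}
Let $y_l$ be the displacement in $\zeta_l$. Let $\theta_l$ be the sum of the $\lambda_a$ over those $a$ for which $w_l$ is an ancestor of $V_a$; it is determined by $\Phi$. Each $V_a$ has at most $2q$ special ancestors, so Corollary \ref{small} gives
\[\sum_a\lambda_a\cdot\ell(V_a)=\sum_{l\le L}\theta_l\cdot y_l+o_P(n^{1/4}).\]
By Proposition \ref{iid}, the conditional expectation in the statement is, up to $o_P(1)$,
\[\prod_{l\le L}\E\exp\big({\rm i}\,n^{-1/4}\theta_l\cdot Y\big)=\exp\Big(-\frac1{2\sqrt n}\sum_{l\le L}\theta_l\cdot\Sigma\theta_l+L\cdot o(n^{-1/2})\Big).\]
The expansion is uniform because the $\theta_l$ take at most $2^q$ values, and $L=O_P(\sqrt n)$. Finally, $\sum_l\theta_l\cdot\Sigma\theta_l=\sum_{a,a'}(\lambda_a\cdot\Sigma\lambda_{a'})L_{a,a'}$, where $L_{a,a'}$ is the number of plain common ancestors of $V_a$ and $V_{a'}$. This number differs from $|V_a\wedge V_{a'}|$ by at most $2q$.
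\end{proof}

\subsection{Tightness}

Let $\omega(x)$ be the maximum of $|\ell(v)-\ell(u)|$ over all pairs such that $u$ is an ancestor of $v$ and $|v|-|u|\le x$.

\begin{pro}\label{mod}
For every $\varepsilon>0$, $\displaystyle\lim_{\delta\to0}\limsup_n\P_n\big(\omega(\delta\sqrt n)>\varepsilon n^{1/4}\big)=0$.
\end{pro}

\begin{proof}
Let $\delta\le1/2$ and let $\rho_0$ be the power of $2$ in $[\delta\sqrt n,2\delta\sqrt n)$. Below, $\rho$ ranges over $1,2,4,\dots,\rho_0$.

A \emph{$\rho$-block} is a path from a node $u$ to a descendant $v$ such that $|v|=|u|+\rho$, $\rho$ divides $|v|$, and $\hgt(\bt_v)\geq\rho-1$. Let $B_\rho$ be the maximum of $|\ell(v)-\ell(u)|$ over the $\rho$-blocks, or $0$ if there is none. On $\mathcal E_M$, the depth $|v|$ takes at most $M\sqrt n/\rho$ values. Bounding the maximum by a sum, Lemma \ref{branch} and (P3) give, for $n$ large,
\begin{equation}\label{block}
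\E_n\big[B_\rho^p\,\mathbf 1_{\mathcal E_M}\big]\le\frac{M\sqrt n}\rho\cdot C\frac{\sqrt n}\rho\cdot\rho^{p/2}=CMn\,\rho^{p/2-2}.
\end{equation}

For a node $v$, let $v^\rho$ be its ancestor at depth $\rho\lfloor(|v|-\rho+1)^+/\rho\rfloor$. Then $v^1=v$, and $|v^\rho|-|v^{2\rho}|\in\{0,\rho,2\rho\}$. Every ancestor of $v^\rho$ other than the root is at least $\rho-1$ generations away from its descendant $v$. So the path from $v^{2\rho}$ to $v^\rho$ consists of at most two $\rho$-blocks, and
\[|\ell(v)-\ell(v^{\rho_0})|\le2\sum_{\rho<\rho_0}B_\rho.\]
If $u$ is an ancestor of $v$ with $|v|-|u|\le\rho_0$, then $u^{\rho_0}$ and $v^{\rho_0}$ are either equal or the ends of a $\rho_0$-block. Hence $\omega(\rho_0)\le4\sum_{\rho\le\rho_0}B_\rho$.

Since $p>4$, Minkowski's inequality and \eqref{block} yield
\[\big\|\omega(\rho_0)\mathbf 1_{\mathcal E_M}\big\|_p\le C(Mn)^{1/p}\sum_{\rho\le\rho_0}\rho^{1/2-2/p}\le CM^{1/p}\,\delta^{1/2-2/p}\,n^{1/4}.\]
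The probability in the statement is therefore at most $\P_n(\mathcal E_M^c)+CM\varepsilon^{-p}\delta^{p/2-2}$. Let $n\to\infty$, then $\delta\to0$, then $M\to\infty$.
\end{proof}

For $i\le j$, the nodes $u(i),\dots,u(j)$ all descend from $u(i)\wedge u(j)$, and they include this node or one of its children. Thus
\begin{equation}\label{mrca}
0\le\min_{[i,j]}H-|u(i)\wedge u(j)|\le1.
\end{equation}
Going from $u(i)$ to $u(j)$ through their common ancestor, we obtain
\[|R_i-R_j|\le2\,\omega\Big(1+\max_{[i,j]}H-\min_{[i,j]}H\Big).\]
The sequence $(\bh_n)$ is tight by (P1), and $\br_n(0)=0$. Proposition \ref{mod} now shows that $(\bh_n,\br_n)$ is tight in $C([0,1],\R^{1+D})$.

\subsection{Proof of Theorem \ref{main}}

\noindent\emph{Identification of the limit.}
Let $(\bh,\tilde\br)$ be a limit in law of $(\bh_n,\br_n)$ along a subsequence, taken independent of $(U_a)$. The times $t_a=\lfloor(n+1)U_a\rfloor/n$ are within $1/n$ of $U_a$. By the definitions and \eqref{mrca},
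\[\frac{|V_a|}{n^{1/2}}=\bh_n(t_a),\qquad\frac{\ell(V_a)}{n^{1/4}}=\br_n(t_a),\qquad\frac{|V_a\wedge V_{a'}|}{n^{1/2}}=\min_{[t_a,t_{a'}]}\bh_n+O(n^{-1/2})\quad(a\le a').\]
Let $f$ be bounded and continuous on $\R^q$. Multiply the identity of Corollary \ref{clt}, whose terms are bounded, by the $\Phi$-measurable variable $f((\bh_n(t_a))_a)$. Taking expectations and passing to the limit, we find
\[\E\Big[f\big((\bh(U_a))_a\big)\,e^{{\rm i}\sum_a\lambda_a\cdot\tilde\br(U_a)}\Big]=\E\Big[f\big((\bh(U_a))_a\big)\,e^{-\frac12\sum_{a,a'}(\lambda_a\cdot\Sigma\lambda_{a'})\check\bh(U_a,U_{a'})}\Big].\]
So $(\bh(U_a),\tilde\br(U_a))_{a\le q}$ has the same law as $(\bh(U_a),\Sigma^{1/2}\br(U_a))_{a\le q}$, for every $q$.

As $q\to\infty$, $U_{\lceil qs\rceil}\to s$ in probability for each $s\in(0,1]$. By continuity, $(\bh,\tilde\br)$ and $(\bh,\Sigma^{1/2}\br)$ have the same finite-dimensional distributions. With tightness, this proves $(\bh_n,\br_n)\dd(\bh,\Sigma^{1/2}\br)$.

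\medskip\noindent\emph{From height processes to contour processes.}
This is the standard time change (see \cite[Section 2]{M}). For $0\le i\le2n$, let $k$ be the number of moves away from the root among the first $i$ moves of the depth-first walk. Then $2k=i+\widehat H_i$, and $u(k)$ is the last node discovered by time $i$. After $u(k)$, the walk heads toward the root, and it turns at the father of $u(k+1)$ if $k<n$. So $F(i)$ is an ancestor of $u(k)$, at distance at most
\[\eta:=1+\max\Big(H_n,\ \max_{k<n}(H_k-H_{k+1})\Big).\]
Consequently
\[\Big|\frac kn-\frac i{2n}\Big|\le\frac{\hgt(\bt)}{2n},\qquad|\widehat H_i-H_k|\le\eta,\qquad|\widehat R_i-R_k|\le\omega(\eta).\]
Since $\bh$ is continuous and vanishes at $1$, (P1) gives $\eta=o_P(n^{1/2})$. Proposition \ref{mod} then gives $\omega(\eta)=o_P(n^{1/4})$. By \eqref{height} and the tightness of $(\bh_n,\br_n)$, the differences $\widehat\bh_n-\bh_n$ and $\widehat\br_n-\br_n$ tend to $0$ in probability, uniformly over the points $i/(2n)$. They are affine between these points, so they tend to $0$ uniformly on $[0,1]$. This completes the proof.\qed

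\end{document}
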